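# Add or double: a short proof that minimum-cost homologous circulations can be found in polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Morell, Seidel and Weltge proved that, on a fixed non-orientable surface, a cheapest non-negative integer circulation in a given integer homology class can be found in polynomial time. We give a short, self-contained proof. The algorithm is one dynamic program with two moves: add a unit of flow to an arc, or double the flow. The proof uses no result from linear or integer programming, and it does not distinguish orientable from non-orientable surfaces.

## 1. Introduction

Let $D=(V,A)$ be a digraph, possibly with loops and parallel arcs, cellularly embedded in a closed connected surface of Euler genus $g$. Let $F$ be its set of faces, and fix a direction for the boundary walk of each face. Define $\partial\in\mathbb Z^{A\times F}$ by letting $\partial_{a,f}$ be the number of times the walk of $f$ traverses $a$ forwards minus the number of times it traverses $a$ backwards.

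A *circulation* is a vector in $\mathbb Z^A$, with entries of any sign, that conserves flow at every vertex. Circulations $x$ and $y$ are *homologous* if $x-y\in\partial\mathbb Z^F$. The embedding is given combinatorially, so that the boundary walks can be traced, and numbers are given in binary.

**Theorem 1** (Morell, Seidel and Weltge [9]). *Fix $g$. Given $D$, costs $c\in\mathbb Q^A_{\ge0}$ and a circulation $y$, one can in polynomial time find a circulation $x\ge0$ that is homologous to $y$ and minimizes $c^\top x$, or decide that none exists.*

### Previous proofs

The orientable case reduces to linear programming, as shown by Chambers, Erickson and Nayyeri [1]; see also [4]. Conforti, Fiorini, Huynh, Joret and Weltge [2] solved the non-orientable instances that arise from a stable set problem. The general non-orientable case is the main result of [9]. Its proof, the simplest I know of in the literature, has three stages.

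1. Homology is characterized by $g-1$ equations and one parity condition. This uses a dual embedding scheme, a spanning 1-tree with a one-sided cycle, signed flows along two-sided dual walks, a determinant computation and Cramer's rule.
2. A cheapest closed walk of each of polynomially many types is computed in an auxiliary graph. An exchange argument then reduces the problem to an integer program with $g$ rows.
3. That program, whose right-hand side may be exponentially large, is solved by citing an algorithm based on a proximity theorem and a second dynamic program.

Fiorini, Joret, Weltge and Yuditsky [6] later gave a strongly polynomial algorithm for a much larger class of integer programs, using the graph minor structure theorem. The recent work of Fiorini, Kober and McFarland [7] uses [9] as a black box.

### What is new

The contribution is a simpler proof of Theorem 1 in full. No improvement in running time is claimed. There are two simplifications.

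* **Leave one face coefficient free.** All other coefficients are then found by substitution along a dual tree, with no division. One-sided cycles, determinants and the parity condition never arise. This replaces stage 1.
* **Build the solution by adding and doubling.** Write the multiplicities in a cycle decomposition in binary. This shows that every solution can be built within one polynomial-size set of states. A repeated state can be cut out, so no prior bound on the size of an optimal solution is needed. This replaces stages 2 and 3, including the theorem cited there.

Several ingredients are borrowed. The tree–cotree decomposition is due to Eppstein [5], and versions of it are used in [1, 9]. Recording the ends and the homology of a partial walk comes from [2, 9]. Searching near $b,b/2,b/4,\dots$ for a right-hand side $b$ is an idea of Jansen and Rohwedder [8], and related dynamic programs over binary digits appear in [3, 10]. Those integer programming algorithms are exponential in the number of rows, which here is $|V|+g$. Expanding cycle multiplicities, rather than arc values, is what makes the $|V|$ conservation rows harmless. No result of these papers is assumed below.

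## 2. Homology as $g$ equations

The *dual graph* has vertex set $F$, and each arc of $D$ serves as an edge joining the faces on its two sides. We use only the following basic properties of a cellular embedding:

* The underlying graph of $D$ and the dual graph are connected.
* $|V|-|A|+|F|=2-g$.
* Every column of $\partial$ is a circulation.
* If $f,f'$ are the faces on the two sides of an arc $a$ (possibly $f=f'$), then, with signs independent of $\eta$,
$$(\partial\eta)_a=\pm\eta_f\pm\eta_{f'}. \tag{1}$$

**Lemma 2.** *One can compute in polynomial time $M\in\{-3,\dots,3\}^{g\times A}$ and $r\in\{-3,\dots,3\}^g$ such that a circulation $z$ lies in $\partial\mathbb Z^F$ if and only if $Mz+tr=0$ for some $t\in\mathbb Z$.*

*Proof.* Let $K\subseteq A$ be a spanning tree of the underlying graph of $D$. The arcs outside $K$ connect the dual graph. Indeed, for $\emptyset\ne U\subsetneq F$, the arcs with exactly one side in $U$ are those on which the circulation $\partial\mathbf 1_U$ is odd. They form a non-empty edge set with all degrees even, so they do not all lie in $K$.

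Choose a spanning tree $T\subseteq A\setminus K$ of the dual graph, with root $\rho$, and put $X=A\setminus(K\cup T)$. By Euler's formula, $|X|=g$.

For any $z\in\mathbb Z^A$ and $t\in\mathbb Z$, there is exactly one $\eta=\eta(z,t)\in\mathbb Z^F$ with
$$\eta_\rho=t\qquad\text{and}\qquad(\partial\eta)_a=z_a\quad\text{for all }a\in T.$$
This is because, by (1), the equation for the edge $a\in T$ from a face $f$ to its child $f'$ reads $\eta_{f'}=\pm\eta_f\pm z_a$. The same recursion shows that $\eta(z,t)$ is linear in $(z,t)$ and that $\|\eta(z,t)\|_\infty\le\|z\|_1+|t|$. Define $M$ and $r$ by
$$Mz+tr=\bigl(z-\partial\eta(z,t)\bigr)\big|_X .$$
Taking $(z,t)$ to be each unit vector in turn computes $M$ and $r$. By (1), their entries are at most $1+2$ in absolute value.

If $z=\partial\eta$ with $\eta\in\mathbb Z^F$, then $\eta=\eta(z,\eta_\rho)$ by uniqueness, so $Mz+\eta_\rho r=0$. Conversely, let $z$ be a circulation with $Mz+tr=0$. Then the circulation $z-\partial\eta(z,t)$ vanishes on $T\cup X$. It is thus supported on the tree $K$, so it is zero. ∎

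## 3. Adding and doubling

This section involves no embedding.

**Lemma 3.** *Fix $g$. Given any digraph $(V,A)$, costs $c\in\mathbb Q_{\ge0}^A$, a matrix $M\in\{-3,\dots,3\}^{g\times A}$ and $b\in\mathbb Z^g$, one can in polynomial time find a cheapest circulation $x\ge0$ with $Mx=b$, or decide that none exists.*

*Proof.* Let $n=|V|$ and $m=|A|$, and write $e_v$ and $e_a$ for unit vectors. Let $B$ be the incidence matrix, whose column for an arc from $u$ to $v$ is $e_v-e_u$. The *state* of a vector $z\in\mathbb Z^A_{\ge0}$ is $(Bz,Mz)$. The feasible solutions are exactly the vectors with state $(0,b)$.

For integers $j\ge0$, let $b_j$ be $b/2^j$ with each entry rounded towards zero. Define
$$S=\bigl\{(e_v-e_u,\;h)\ :\ u,v\in V,\ \ h\in\mathbb Z^g,\ \ \|h-b_j\|_\infty\le6mn\text{ for some }j\ge 0\bigr\}.$$
We have $b_j=0$ for all $j\ge L:=\lceil\log_2(1+\|b\|_\infty)\rceil$. Hence
$$|S|\le n^2(L+1)(12mn+1)^g,$$
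and $S$ can be listed in polynomial time. It contains $(0,0)$ and $(0,b)$.

A *move* replaces $z$ by $2z$, or by $z+e_a$ for some arc $a$. A *run* is a sequence of moves that starts at the zero vector and visits only vectors with states in $S$. By linearity:

> $(\ast)$ If two vectors have the same state, they still do after the same move is applied to both. The move also preserves each of the relations $z\le z'$ and $c^\top z\le c^\top z'$.

**Step 1. Every feasible $x$ is the end of a run.**

Repeatedly subtract from $x$ the largest possible multiple of a directed cycle in its support. Each subtraction shrinks the support, so
$$x=\sum_{i=1}^k\lambda_iC_i\qquad\text{with }k\le m,$$
where the $\lambda_i$ are positive integers and the $C_i$ are incidence vectors of simple directed cycles. Put
$$x_j=\sum_{i=1}^k\lfloor\lambda_i/2^j\rfloor\, C_i .$$
Then $x_j=0$ for large $j$, and $x_0=x$. To pass from $x_{j+1}$ to $x_j$, first double. Then add each cycle $C_i$ for which $\lfloor\lambda_i/2^j\rfloor$ is odd, one cycle at a time and arc by arc in cyclic order.

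Let $z$ be a vector produced by one of these moves. It is a circulation plus an initial segment of a cycle, so $Bz=e_v-e_u$ for some $u,v$, possibly equal. Moreover,
$$2x_{j+1}\ \le\ z\ \le\ x/2^j\ \le\ 2x_{j+1}+2\sum_{i=1}^k C_i .$$
Each cycle has at most $n$ arcs, so $\|z-x/2^j\|_1\le2mn$. Since $Mx=b$, this gives $\|Mz-b/2^j\|_\infty\le6mn$. The integer $\|Mz-b_j\|_\infty$ is therefore less than $6mn+1$, and the state of $z$ lies in $S$.

**Step 2. For every feasible $x$, some feasible $x'\le x$ is the end of a run with fewer than $|S|$ moves.**

Take a run ending in $x$. Suppose that it visits $z$ and later $z'$, both with the same state. Moves never decrease a coordinate, so $z\le z'$. Delete the moves between the two visits. By $(\ast)$, the remaining moves form a run whose end is feasible and at most $x$. Repeat until no state occurs twice.

**Step 3. The algorithm.**

Keep a table with one cell for each state in $S$. Initially the cell $(0,0)$ holds the zero vector, and all other cells are empty. Perform the following round $|S|$ times.

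> Apply each of the $m+1$ moves to each vector that was in the table at the start of the round. Whenever a result has its state in $S$, store it in the cell of that state if the cell is empty or holds a more expensive vector.

Return the vector in the cell $(0,b)$, or report infeasibility if that cell is empty.

Any returned vector is feasible. Conversely, $(\ast)$ and induction on $\ell$ show the following: if a run with $\ell$ moves ends in $z$, then from the end of round $\ell$ onwards the cell of the state of $z$ holds a vector of cost at most $c^\top z$. So if $x$ is any feasible solution, Step 2 shows that the algorithm returns a vector of cost at most $c^\top x'$. This is at most $c^\top x$, because $c\ge0$.

The algorithm tries at most $(m+1)|S|^2$ moves. After $\ell$ rounds, all entries of stored vectors are at most $2^\ell$, so all numbers have polynomially many bits. ∎

## 4. Proof of Theorem 1

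Compute $M$ and $r$ by Lemma 2, and put $b=My$. Attach two loops of cost zero to some vertex of $D$, and extend $M$ by the columns $r$ and $-r$ for these loops. The loops need not be embedded.

A non-negative circulation in the enlarged digraph consists of a circulation $x\ge0$ in $D$ and arbitrary integers $t^+,t^-\ge0$ on the loops. The constraint of Lemma 3 reads
$$M(x-y)+(t^+-t^-)\,r=0 .$$
By Lemma 2, such $t^+,t^-$ exist exactly when $x$ is homologous to $y$. Apply Lemma 3 and discard the two loops. ∎

**Remark.** The costs of the stored vectors can be maintained by additions and are used only in comparisons. The proof therefore also covers non-negative real costs, in any model that provides these two operations.
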